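# Exact travelling waves and their minimal background in a two-dimensional waveguide array with nonlinear coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Öster and Johansson found numerically that narrow modes in a square array with nonlinear coupling move at most a few sites. We prove that the same model has exact travelling waves with a core of one or two sites. They exist for $Q_3/3<Q_4<Q_3$, high power and small $Q_5$, move along an axis or a diagonal, and are accompanied by a weak background. For the axial waves we determine the least possible background power per column to leading order, including the constant. We also obtain pulses of finite power that travel a number of sites proportional to the inverse square of the small coupling. These solutions need neither a small energy difference between the fundamental modes nor a nearby exchange of stability.

*Keywords:* nonlinear coupling, Peierls–Nabarro barrier, mobility, travelling waves, power currents.

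## 1. Introduction

The mobility of a localized lattice excitation is usually discussed through the Peierls–Nabarro (PN) barrier between stationary modes of equal power; see [2] for a review. A small barrier gives good mobility in one-dimensional arrays with nonlinear coupling [3] and in two-dimensional saturable arrays [4].

For the square array with nonlinear coupling, Öster and Johansson [1] found an exception. Their kicked modes stayed within about two sites of the starting point, even when the barrier was small. They concluded that good mobility of narrow modes requires both a small barrier and a nearby exchange of stability. They also found no energetic route to diagonal motion.

Exactly moving lattice excitations often carry a small extended background. Such solutions have been constructed rigorously at small amplitude in chains, using reversibility [5], and computed in anisotropic two-dimensional lattices [6]. Parker et al. [7] computed narrow waves on a background in a chain with purely nonlinear coupling, and proposed the study of higher dimensions. Their chain is the toy model of Colliander, Keel, Staffilani, Takaoka and Tao [8]. Its two-site heteroclinic solutions, called sliders, were used in [8,9] to transfer mass across finitely many sites.

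We take the slider from [8], and we use reversibility in the usual way. Two further difficulties arise in the model of [1]. The linear coupling destroys the invariant subspaces on which [8,9] rely. It also drives the sites beside the route, which are as unstable as the site in front, and which feed a wake with infinitely many transverse degrees of freedom. We handle the unstable sites by a boundary value problem and control the wake by a conserved flux of power. To our knowledge, this gives the first proof of travelling waves with a core localized in both directions in a two-dimensional lattice of this type.

Sec. 2 presents the model, and Sec. 3 describes a single step of the motion. The travelling waves are constructed in Sec. 4 (Theorem 1). Sec. 5 gives the matching lower bound on the background (Theorem 2) and the pulses of finite power (Theorem 3). We conclude in Sec. 6.

## 2. Model

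### 2.1. Parameters

In Eq. (1) of [1], $Q_2$ is the linear coupling, $Q_3$ the on-site nonlinearity, and $Q_4,Q_5$ the nonlinear couplings. Let $Q_4>0$, and let $\mathcal N$ be a reference power, which will be that of the core. With $\Psi=\sqrt{\mathcal N}e^{-iQ_1z}\phi$ and $t=2Q_4\mathcal Nz$, the model becomes

$$
i\dot\phi_x=\mathcal F_x(\phi):=g|\phi_x|^2\phi_x+\sum_{x'\sim x}\mathcal G(\phi_x,\phi_{x'}),\qquad x=(n,m)\in\mathbb Z^2. \tag{1}
$$

The sum is over nearest neighbours, and

$$
\mathcal G(a,p)=2|p|^2a+p^2\bar a+\alpha p+\beta\,(2|a|^2p+a^2\bar p+|p|^2p),
$$

$$
g=\frac{Q_3}{Q_4},\qquad \alpha=\frac{Q_2}{2Q_4\mathcal N},\qquad \beta=\frac{Q_5}{Q_4},\qquad \varepsilon=|\alpha|+|\beta| .
$$

Throughout, $1<g<3$. The mobility simulations of [1] have $g=2$. Define $\vartheta\in(0,\pi/2)$, $c$, $\lambda$ and $\omega$ by

$$
c=g-2=\cos2\vartheta,\qquad \lambda=\sin2\vartheta,\qquad \omega=e^{i\vartheta}.
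$$

The letter $C$ denotes constants depending only on $g$.

### 2.2. Symmetries and conserved quantities

Eq. (1) is invariant under lattice symmetries, phase rotations and the reversal $\phi(t)\mapsto\overline{\phi(-t)}$. Multiplication by $(-1)^{n+m}$ changes the signs of $\alpha$ and $\beta$.

For each direction of motion we use a *level* $\ell$ and two involutions:

| direction | $\ell(n,m)$ | $R_0(n,m)$ | $R_1(n,m)$ |
|---|---|---|---|
| axial | $n$ | $(-n,m)$ | $(1-n,m)$ |
| diagonal | $n+m$ | $(-m,-n)$ | $(1-n,-m)$ |

The map $G=R_1R_0$ raises the level by one. In the axial case it is the translation by $(1,0)$. In the diagonal case $G^2$ is the translation by $(1,1)$. A *travelling wave* with step time $T$ is a solution such that, for some real $\theta$,

$$
\phi_{Gx}(t+T)=e^{i\theta}\phi_x(t)\quad\text{for all }x,t. \tag{2}
$$

The power obeys $\frac d{dt}|\phi_x|^2=\sum_{x'\sim x}J_{x'x}$, with the antisymmetric current

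$$
J_{x'x}=2\operatorname{Im}(\phi_{x'}^2\bar\phi_x^2)+2\big[\alpha+\beta(|\phi_x|^2+|\phi_{x'}|^2)\big]\operatorname{Im}(\phi_{x'}\bar\phi_x).
$$

Let $P_k$ be the power on level $k$, let $I_k$ be the current from level $k-1$ to level $k$, and put $\|\phi\|_*=\sup_kP_k^{1/2}$. All amplitudes below are at most 2, so that

$$
\Big|\frac d{dt}|\phi_x|\Big|\le\sum_{x'\sim x}\big(|\phi_{x'}|^2|\phi_x|+C\varepsilon|\phi_{x'}|\big), \tag{3}
$$

$$
\dot P_k=I_k-I_{k+1},\qquad |I_k|\le C\big(P_{k-1}P_k+\varepsilon\sqrt{P_{k-1}P_k}\big). \tag{4}
$$

## 3. Compact solutions

### 3.1. Transfer between two sites

Put $o=(0,0)$, $f=(1,0)$, $r=e^{\lambda t}$ and $A(t)=(1+r^2)^{-1/2}$. Then $\dot A=-\lambda A(1-A^2)$. For $\varepsilon=0$, substitution shows that (1) has the sliders

$$
\Phi^\pm_o=e^{-igt}A(t),\qquad \Phi^\pm_f=\pm\bar\omega e^{-igt}A(-t),\qquad \Phi^\pm_x=0\ \text{ otherwise}. \tag{5}
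$$

They move all the power from $o$ to $f$. Up to a constant phase, they are invariant under reversal combined with $R_1$.

### 3.2. Response of a neighbouring site

In the frame rotating with $\Phi^+$, a small amplitude on another neighbour of $o$ obeys

$$
i\dot\xi=-g\xi+A^2(2\xi+\bar\xi)+F, \tag{6}
$$

where to leading order $F$ equals $F_0=\alpha A+\beta A^3$.

Consider first $F=0$. In the variable $r$, the origin is a regular singular point with exponents $1,-1$ and eigendirections $\bar\omega,\omega$. As $t\to+\infty$, the function $e^{-igt}\xi$ converges with error $O(r^{-2})$. Since $A^2$ is integrable there, taking this limit is a real-linear bijection from solutions to $\mathbb C$.

We can therefore define solutions $\xi_u,\xi_s$ and a constant $\Gamma\ne0$ by

$$
\xi_u=r\bar\omega+O(r^3)\quad(t\to-\infty),\qquad
e^{-igt}\xi_u\to\Gamma,\quad e^{-igt}\xi_s\to\frac{i\lambda\Gamma}{|\Gamma|^2}\quad(t\to+\infty). \tag{7}
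$$

The Wronskian $\operatorname{Im}(\bar\xi_u\xi_s)$ is constant and equals $\lambda$. Hence

$$
\xi_s=r^{-1}\omega+O\big((1+|t|)r\big)\qquad(t\le0). \tag{8}
$$

For general $F$, write $\xi=S\xi_s+U\xi_u$ with real functions $S,U$. Then (6) is equivalent to

$$
\lambda\dot S=-\operatorname{Re}(\bar\xi_uF),\qquad \lambda\dot U=\operatorname{Re}(\bar\xi_sF). \tag{9}
$$

The radiation will be governed by

$$
\mathcal M=\int_{\mathbb R}F_0\operatorname{Re}\xi_u\,dt=\alpha\mu_1+\beta\mu_3,\qquad \mu_k=\int_{\mathbb R}A^k\operatorname{Re}\xi_u\,dt .
$$

The numbers $\Gamma,\mu_1,\mu_3$ depend only on $g$.

**Lemma.** $\mu_1>\mu_3>0$.

*Proof.* Let $\mu_k'=-\int A^k\operatorname{Im}\xi_u\,dt$. Integrating $\frac d{dt}(A^k\xi_u)$ over $\mathbb R$ gives, for $k\ge1$,

$$
k\lambda\mu_k-g\mu_k'=k\lambda\mu_{k+2}-\mu_{k+2}',\qquad
g\mu_k+k\lambda\mu_k'=3\mu_{k+2}+k\lambda\mu_{k+2}' .
$$

Equivalently,

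$$
(k^2\lambda^2+g^2)\begin{pmatrix}\mu_k\\ \mu_k'\end{pmatrix}
=\begin{pmatrix}k^2\lambda^2+3g&k\lambda(g-1)\\ k\lambda(3-g)&k^2\lambda^2+g\end{pmatrix}
\begin{pmatrix}\mu_{k+2}\\ \mu_{k+2}'\end{pmatrix}.
$$

All entries of the matrix are positive. As $k\to\infty$, (7) gives

$$
\mu_k-i\mu_k'=\frac{\bar\omega}{\lambda}\int_0^\infty(1+r^2)^{-k/2}dr+O(k^{-3/2}),
$$

where the integral is of order $k^{-1/2}$. Thus $\mu_k,\mu_k'>0$ for large $k$, and hence for all $k$. The case $k=1$, together with $3g>g^2$, gives $\mu_1>\mu_3$. ∎

## 4. Mobility

For a step time $T\ge1$, put

$$
h=T/2,\qquad \kappa=e^{-\lambda h},\qquad \sigma=\varepsilon+\kappa^2,\qquad X(t)=t/T+\tfrac12 .
$$

The function $X(t)$ marks the level of the core. Level $k$ is called *distant* at time $t$ if $|k-X(t)|\ge2$.

**Theorem 1.** *There is $\eta_0(g)>0$ such that the following holds whenever $\eta:=T(\varepsilon+\kappa)\le\eta_0$. For either sign, Eq. (1) has an axial travelling wave with step time $T$. It also has a diagonal one, provided that*

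$$
|\sin(gh+\vartheta+\arg\Gamma)|\ge\tfrac12 . \tag{10}
$$

*For a suitable real function $\gamma$, these waves satisfy*

$$
\|\phi(t)-e^{i\gamma(t)}\Phi^\pm(t)\|_*\le C(\varepsilon+\kappa),\qquad |t|\le h .
$$

*At all times, every distant level satisfies*

$$
|P_k-P_*|\le C\eta\sigma^2,\qquad
P_*=\frac{j\mathcal M^2+(\lambda\kappa^2\mp\mathcal M)^2}{|\Gamma|^2}, \tag{11}
$$

*where $j=2$ in the axial case and $j=1$ in the diagonal case.*

In particular, axial waves exist at every speed $1/T$ between $C\varepsilon$ and a positive constant. The rest of this section is the proof. By the staggering symmetry, it suffices to treat the upper sign.

### 4.1. Reduction to half a step

We work on $[-h,0]$ in the frame $\psi=\phi\exp(i\int_{-h}^t\Omega)$ in which $\psi_o>0$. Thus

$$
i\dot\psi_x=-\Omega\psi_x+\mathcal F_x(\psi),\qquad \Omega=\operatorname{Re}(\mathcal F_o/\psi_o). \tag{12}
$$

It is enough to find a solution with

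$$
\psi_{R_0x}(-h)=\overline{\psi_x(-h)},\qquad \psi_{R_1x}(0)=e^{i\theta_0}\overline{\psi_x(0)}. \tag{13}
$$

Indeed, $\phi$ then satisfies (13) with some phase $\theta$ in place of $\theta_0$. The formula $\phi_x(t)=e^{i\theta}\overline{\phi_{R_1x}(-t)}$ continues it to $[0,h]$ and gives $\phi_{Gx}(h)=e^{i\theta}\phi_x(-h)$. Eq. (2) then continues it to all times.

We divide the sites as follows.

- Let $Y$ be the three neighbours of $o$ other than $f$, and let $b=R_0f\in Y$.
- The set $\{o,f\}\cup Y$ is the *cross*, and its complement is the *background*. The background neighbours of $f$ form the set $R_1Y$.
- In the diagonal case, put $q=(0,1)\in Y$ and $q'=R_1q=(1,-1)$. In the axial case, all mentions of $q$ and $q'$ are to be ignored.
- Let $W$ consist of the background sites of positive level, together with $q'$. Then $\mathbb Z^2$ is the disjoint union of $\{o,f\}$, $W$ and $R_1W$.

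We first restrict the equation to a large finite box. The box is $|\ell|\le N$, with $|m|\le N$ in the axial case and $|n-m-\frac12|\le N$ in the diagonal case. All estimates are uniform in $N$.

On the cross we use as variables its total power $\nu$, the amplitudes $\psi_y$ for $y\in Y$, and

$$
w=\psi_f/\psi_o=(r+u)\bar\omega+s\omega,\qquad s,u\in\mathbb R .
$$

Then $\psi_o^2=(\nu-\sum_Y|\psi_y|^2)/(1+|w|^2)$. We set $\theta_0=\arg w(0)$.

Introduce the weight $\varpi(t)=\varepsilon+\kappa^2/r$. On $[-h,0]$ it satisfies

$$
\sigma\le\varpi\le\eta/T,\qquad \varpi^2\le2\sigma,\qquad r\varpi\le\sigma .
$$

Let $\mathcal K$ be the closed convex set of continuous functions $\nu,s,u,\psi_y$ on $[-h,0]$ and vectors $v=(v_x)_{x\in W}$, with $v_{q'}$ real, such that

$$
|\nu-1|\le\sigma,\qquad |s|,|u|\le K\sigma,\qquad |\psi_y|\le K\varpi,\qquad \|v\|_*\le K\sigma .
$$

We shall choose $K$ large and then $\eta_0$ small. In this proof, constants in $O(\cdot)$ may depend on $K$, while constants $C$ do not. On $\mathcal K$,

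$$
\psi_o=A+O(\sigma),\qquad \psi_f=\bar\omega A(-t)+O(\sigma),\qquad \Omega=g+O(\sigma). \tag{14}
$$

### 4.2. The background

An element of $\mathcal K$ determines two background fields.

First, solve (12) forward on the background, with the cross prescribed. At $t=-h$ take the data $v$ on $W$, the conjugate $R_0$-image of $v$ on the negative levels, and zero on the remaining sites of level 0. Call the result $\psi$.

Second, solve (12) backward on $W$, with the other sites prescribed by $\psi$, from the data

$$
\tilde\psi_x(0)=e^{i\theta_0}\overline{\psi_{R_1x}(0)} .
$$

The same estimates apply to both problems. Let $\rho(t)$ be the largest $\ell^2$ norm of the background on one level. Let $\Sigma$ be a set of background sites in one level, and let $a(t)$ be the largest amplitude on cross sites adjacent to $\Sigma$. By (3),

$$
\Big|\frac d{dt}\|\psi\|_{\ell^2(\Sigma)}\Big|\le C(a^2+\rho^2)\rho+C\varepsilon(a+\rho).
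$$

We always have $a\le r+O(\varpi)$, so the integrals of $a$ and $a^2$ are bounded. Gronwall's inequality, under the bootstrap assumption $\rho^2\le\sigma$, gives $\rho=O(\sigma)$ on the whole interval.

If $\Sigma$ contains no neighbour of $f$, then $a=O(\varpi)$. Consequently,

$$
\text{the norm of }\psi\text{ or }\tilde\psi\text{ on such a set }\Sigma\text{ varies by }O(\eta\sigma). \tag{15}
$$

### 4.3. The core

**Equations.** Eq. (12) gives

$$
i\dot w=\psi_o^2\,[\bar w-cw+c|w|^2w-w^3]+E,\qquad |E|\le C\varepsilon+O(\varpi^2|w|).
$$

The bracket equals $(1+|w|^2)(\bar w-cw)-4\lambda^2s(r+u)w$. Using $i\lambda\bar\omega=\omega-c\bar\omega$, we obtain

$$
\dot s=-\lambda s+4\lambda(1-A^2)s+E_s,\qquad
\dot u=\lambda u-4c\lambda(1-A^2)s+E_u, \tag{16}
$$

with $|E_s|+|E_u|\le C\sigma+O(\eta\sigma)$.

The equation for $\nu$ states that $\dot\nu$ is the current into the cross, which is $O(\sigma^2)$. We impose $\nu(-h)=1$.

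By (14), the equation for each $\psi_y$ is (6) with

$$
F=F_0+O(\sigma\varpi). \tag{17}
$$

We write it in the form (9), with $\psi_y=S_y\xi_s+U_y\xi_u$.

Extend $\psi_y$ to $[0,h]$ by $\psi_y(t)=e^{i\theta_0}\overline{\tilde\psi_{R_1y}(-t)}$. The extension is continuous at $t=0$. It solves (6) with $F=F_0+O(\sigma\varpi(-t))$, because $e^{i\theta_0}\overline{\psi_f(-t)}=A(t)+O(\sigma)$. Integrating (9) over $[0,h]$ gives

$$
\psi_y(h)=\Gamma e^{igh}\Big[U_y(0)-U_*+\frac{i\lambda}{|\Gamma|^2}\big(S_y(0)-S_*\big)\Big]+O(\eta\sigma), \tag{18}
$$

where

$$
\lambda U_*=-\int_0^\infty F_0\operatorname{Re}\xi_s\,dt,\qquad
\lambda S_*=\int_0^\infty F_0\operatorname{Re}\xi_u\,dt .
$$

**Boundary conditions.** At $t=-h$, Eqs. (7), (8) and (14) give

$$
\psi_y=\kappa^{-1}S_y\omega+\kappa U_y\bar\omega+O(\eta\sigma),\qquad
\psi_f=(\kappa+u)\bar\omega+s\omega+O(\eta\sigma).
$$

Hence the first condition in (13) on the cross, together with $|w(0)|=1$, can be written exactly as

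$$
\begin{aligned}
s(-h)&=\kappa U_b(-h)+\mathcal E, & u(0)&=-c\,s(0)+\mathcal E,\\
S_b(-h)&=\kappa\big(\kappa+u(-h)+\mathcal E\big), & S_y(-h)&=\kappa\big(\kappa U_{R_0y}(-h)+\mathcal E\big)\quad(y\ne b).
\end{aligned} \tag{19}
$$

Each $\mathcal E$ stands for a continuous functional on $\mathcal K$ of size $O(\eta\sigma)$.

For $y\ne q$ we also impose $U_y(0)=U_*$. This removes the adjustable part of the outgoing amplitude (18).

For $y=q$ we require instead that $\tilde\psi_{q'}(-h)=e^{i\theta_0}\overline{\psi_q(h)}$ be real. By (18), this condition reads

$$
U_q(0)=U_*-\frac{\lambda}{|\Gamma|^2}\cot(gh+\vartheta+\arg\Gamma)\,\big(S_q(0)-S_*\big)+\mathcal E. \tag{20}
$$

The cotangent is bounded by (10).

**The fixed point.** Given an element of $\mathcal K$, evaluate on it $E_s$, $E_u$, the forcings $F$, the functionals $\mathcal E$ and the current into the cross. Then solve the resulting linear problem in this order:

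1. $U_y$ for $y\ne q$, backward;
2. $s$ forward, and then $u$ backward;
3. $S_y$ for $y\neq R_0q$, forward;
4. $U_q$ backward, and then $S_{R_0q}$ forward.

For small $\eta_0$ we have $|F|+|E_s|+|E_u|+|\mathcal E|\le C\sigma$. Also, $1-A^2$ is integrable on $(-\infty,0]$. Eqs. (9), (16), (19) and (20) therefore give

$$
|U_y|\le C\sigma/r,\qquad |s|+|u|\le C\sigma,\qquad |S_y|\le\kappa^2+C\sigma r .
$$

Thus the new amplitudes satisfy $|\psi_y|\le C\varpi$. The new $\nu$, found by integration, is $1+O(\eta\sigma)$.

To define the new $v$, take $\tilde\psi(-h)$, replace its entry at $q'$ by the real part, and retract each level radially onto the ball of radius $K\sigma$.

For large $K$, this is a continuous map of $\mathcal K$ into itself. The new functions have bounded derivatives, so the image is relatively compact. Schauder's theorem gives a fixed point. There $\psi$ solves (12) on the box, satisfies the first condition in (13), and has $|w(0)|=1$.

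### 4.4. Power balance

It remains to show that the retraction is inactive. The estimate (15) is not sufficient, since its errors could accumulate over the $N$ levels.

At the fixed point, (9), (17) and (19) give

$$
\lambda\big(S_y(0)-S_*\big)=\lambda\kappa^2\delta_{yb}-\mathcal M+O(\eta\sigma).
$$

By (18) and (20), $|\psi_q(h)|\le C\sigma$, and

$$
|\psi_y(h)|=\frac{|\lambda\kappa^2\delta_{yb}-\mathcal M|}{|\Gamma|}+O(\eta\sigma),\qquad y\ne q. \tag{21}
$$

In particular, for large $K$ nothing is retracted at $q'$.

Let $\tilde P_k$ be the power of $\tilde\psi$ on level $k$ of $W$. Apart from $q'$, the background of level 0 starts from zero. By (15),

$$
\tilde P_1(-h)=\sum_{y\in Y,\ \ell(y)=0}|\psi_y(h)|^2+O(\eta\sigma^2)\le C\sigma^2 .
$$

So level 1 is not retracted. Its power is copied by $R_0$ to the background of level $-1$, and from there by $R_1$ to the part of level 2 outside $R_1Y$. Using (15) again and adding the sites in $R_1Y$, we get

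$$
\tilde P_2(-h)=\sum_{y\in Y\setminus\{q\}}|\psi_y(h)|^2+O(\eta\sigma^2)=P_*+O(\eta\sigma^2).
$$

Suppose that levels $2,\dots,k$ are not retracted. For $2\le l\le k$ we then have $P_{-l}(-h)=\tilde P_l(-h)$ and $\tilde P_{l+1}(0)=P_{-l}(0)$. Therefore

$$
\tilde P_{k+1}(-h)-\tilde P_2(-h)
=\Big[\sum_{l=2}^kP_{-l}\Big]_{t=-h}^{t=0}-\Big[\sum_{l=3}^{k+1}\tilde P_l\Big]_{t=-h}^{t=0}. \tag{22}
$$

By (4), the right-hand side is the integral of at most four boundary currents, whatever the value of $k$. Each is $O(\varpi^2\sigma^2+\varepsilon\varpi\sigma)$, so (22) is $O(\eta\sigma^2)$ uniformly in $k$. Since $P_*\le C\sigma^2$, level $k+1$ is not retracted either.

By induction, $\tilde\psi(-h)=v=\psi(-h)$ on $W$. Uniqueness for the equations on $W$ gives $\tilde\psi=\psi$, which is the second condition in (13).

Finally, let $N\to\infty$. A subsequence converges at each site, uniformly in $t$. The limit satisfies (12), (13), (21) and all the upper bounds. The power computation above applies to this limit as well. Together with (15) and the symmetries, it gives (11). The bounds defining $\mathcal K$ give the closeness to the slider. ∎

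## 5. Power transport

### 5.1. The minimal background

Let $\varepsilon>0$ be small. In the axial case of Theorem 1, choose the sign to be that of $\mathcal M$, and take $\kappa^2=\max(|\mathcal M|/\lambda,\varepsilon^2)$. Every distant column then carries

$$
P_k=\frac{2\mathcal M^2}{|\Gamma|^2}+O\big(\varepsilon^{5/2}\log(1/\varepsilon)\big). \tag{23}
$$

No wave of this shape does better to leading order, whether or not it is reversible.

**Theorem 2.** *Let $\phi$ be any axial travelling wave with step time $T\ge1$. Suppose that, for one choice of sign,*

$$
\min_\gamma\|\phi(t)-e^{i\gamma}\Phi^\pm(t)\|_*\le d\qquad(|t|\le h).
$$

*If $\eta:=T(\varepsilon+\kappa+d)$ is smaller than a constant depending on $g$, then at all times every distant column satisfies*

$$
P_k\ge\frac{2\mathcal M^2}{|\Gamma|^2}-C\eta\varepsilon^2 .
$$

*Proof.* We may take the upper sign. Let $B$ be the supremum of $P_k(t)$ over all times and all distant columns.

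*Step 1: all distant columns carry nearly the same power.* By (2), $I_{k+1}(t+T)=I_k(t)$. Hence, by (4), the quantity

$$
P_k(t)-\int_t^{t+T}I_{k+1}=P_k(t)-\int_{t-T}^{t}I_k
$$

is independent of $k$ and $t$. Use the first form behind the core and the second ahead of it. In both cases the current joins a distant column to a column of norm at most $d+\kappa$. The integral is therefore at most $C\eta(B+\varepsilon^2)$ in modulus. So every distant column satisfies

$$
P_k\ge B-C\eta(B+\varepsilon^2). \tag{24}
$$

*Step 2: the sites beside the route stay small.* Let $y=(0,\pm1)$. Column 0 is distant at $t=-5h$ and at $t=3h$. Put

$$
Z=\max_{[-5h,3h]}|\phi_y|,\qquad D=\sqrt B+\varepsilon+\eta Z .
$$

On $[h,3h]$ the neighbours of $y$ have amplitude at most $d+\kappa$. By (3), $|\phi_y|$ varies there by at most $C\eta(Z+\varepsilon)$.

On $[-h,h]$, use the continuous rotating frame in which $\phi_o$ is positive for $t\le0$ and $\phi_f$ has constant phase for $t\ge0$. By (1), its frequency is $g+O(d+\varepsilon)$. In this frame the amplitude $\xi$ at $y$ solves (6), with

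$$
|F-F_0|\le C(d+\varepsilon)(Z+\varepsilon). \tag{25}
$$

Integrate (9) backward from $t=h$. This gives $|S|+|U|\le CD$ on $[0,h]$, and $|U|\le CD/r$ on $[-h,0]$. By (7) and (8), the coefficient of $\bar\omega$ in $\xi(-h)$, in the real basis $\omega,\bar\omega$, is then at most $CD$ in modulus.

The reversed wave $\overline{\phi_{R_0x}(-T-t)}$ satisfies the same hypotheses, with the same $B$ and $Z$. For it, $\xi(-h)$ is replaced by its conjugate. Hence the coefficient of $\omega$ obeys the same bound, and

$$
|S(-h)|\le C\kappa D .
$$

Forward integration of (9) gives $|S|\le CDr$ on $[-h,0]$. Thus $|\phi_y|\le CD$ on $[-h,3h]$, and by reversal also on $[-5h,-h]$. For small $\eta$ we conclude that $Z\le C(\sqrt B+\varepsilon)$.

*Step 3: each of these sites radiates.* Integrating the first equation of (9) over $[-h,h]$, and using (25), gives

$$
|\lambda S(h)+\mathcal M|\le C\eta(\sqrt B+\varepsilon).
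$$

Moreover, $\lambda|S(h)|\le|\xi_u(h)|\,|\phi_y(h)|$ and $|\xi_u(h)|=|\Gamma|+O(\kappa^2)$. Hence

$$
|\mathcal M|/|\Gamma|\le|\phi_y(3h)|+C\eta(\sqrt B+\varepsilon).
$$

Both sites $y$ lie in column 0, so

$$
\sqrt2\,|\mathcal M|/|\Gamma|\le\sqrt B+C\eta(\sqrt B+\varepsilon).
$$

Since $|\mathcal M|\le C\varepsilon$, this gives $B\ge2\mathcal M^2/|\Gamma|^2-C\eta\varepsilon^2$. Now apply (24). ∎

In the original units, the least background power per column is therefore, to leading order,

$$
\frac{(\mu_1Q_2+2\mu_3Q_5\mathcal N)^2}{2|\Gamma|^2Q_4^2\,\mathcal N}. \tag{26}
$$

By the Lemma, it is positive when $Q_5=0$ and $Q_2\neq0$. It vanishes exactly when

$$
Q_2+2Q_5\mathcal N/M=0,\qquad M=\mu_1/\mu_3>1 .
$$

This has the form of the condition in [1] for a stationary compact mode on $M$ sites.

### 5.2. Pulses of finite power

An infinite background is not needed for transport over long distances.

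**Theorem 3.** *Let $\varepsilon>0$ be sufficiently small, and let $L$ be an integer with $1\le L\le\varepsilon^{-2}/C$. For either direction there are $T\le C\log(1/\varepsilon)$ and a solution of (1) with total power at most $1+CL\varepsilon^2$ such that*

$$
|\phi_{G^lo}(lT)|^2\ge1-C\varepsilon,\qquad l=0,1,\dots,L .
$$

*Proof.* Choose $T$ satisfying (10) and $\varepsilon^2\le\kappa^2\le\varepsilon$, and let $\phi$ be the wave constructed in Sec. 4. At $t=-h$ its cross has power 1, of which at least $1-C\varepsilon$ is at $o$. Its background has power at most $C\varepsilon^2$ on each level.

At this time, set all levels with $|\ell|>N$ to zero, where $N=C_1L$ and $C_1$ is chosen below. Let $\phi'$ be the resulting solution. Its conserved power is at most $1+CN\varepsilon^2$, which is at most 4 in the stated range of $L$.

Define

$$
\Delta(t)=\sup_x\,\varepsilon^{\max(|\ell(x)|-L-2,\,0)}\,|\phi'_x(t)-\phi_x(t)| .
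$$

For amplitudes at most 2 we have

$$
|\mathcal G(a',p')-\mathcal G(a,p)|\le C|a'-a|+C(|a|+\varepsilon)|p'-p| .
$$

A neighbour of $x$ has a smaller weight than $x$ only if $|\ell(x)|\ge L+2$, and the weights then differ by the factor $\varepsilon$. For $-h\le t\le LT-h$, such a site $x$ is on a distant level, so $|\phi_x|\le C\varepsilon$.

Gronwall's inequality and $e^T\le\varepsilon^{-2/\lambda}$ now give

$$
\Delta(t)\le e^{CLT}\Delta(-h)\le\varepsilon^{\,N-L-2-CL}.
$$

This is at most $\varepsilon$ if $C_1$ is large. Eq. (2) and a shift of time by $h$ complete the proof. ∎

For $Q_5=0$, a background containing a small fixed fraction $p$ of the pulse power thus gives a range of at least a constant times $p\,(Q_4\mathcal N/Q_2)^2$ sites at high power.

## 6. Conclusion

The model of [1] supports exact motion of one- and two-site excitations over unlimited distances, along the axes and along the diagonals. For axial waves close to the slider, the smallest accompanying background is given by (26). Truncating the background gives pulses of finite power with a range of order $\varepsilon^{-2}$.

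These solutions exist where the criterion of [1] would not predict motion. At $\varepsilon=0$, the one-site and symmetric two-site modes have Hamiltonians $Q_3\mathcal N^2$ and $(Q_3+3Q_4)\mathcal N^2/2$. For $g=2$ these differ by 25%, and the one-site mode is far from a change of stability, since its growth rate $\lambda$ is maximal there. The relative background power nevertheless tends to zero with $\varepsilon$.

The results have two limitations. First, they are asymptotic. We have not estimated $\eta_0$, and we do not claim that it covers the values of $\varepsilon$ simulated in [1]. Second, the initial state must be prepared accurately, including its background, and we expect the waves to be unstable. There is thus no conflict with the observation in [1] that a phase gradient alone does not set a narrow mode in motion.

We end with some related work. Orbits following heteroclinic chains have also been constructed by covering relations [10] and, in lattices of pendulums, by methods of Arnold diffusion [11]. Those works concern energy transfer along a chain of sites rather than waves of the form (2). The travelling waves on two-dimensional lattices in [12] are spatially extended and have no localized core.
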